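\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{ass}{Assumption}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the sharp oracle inequality\\ in a shifted curves model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the oracle inequality of Bigot, Gadat and Marteau for the estimation of a template from $n$ noisy and randomly shifted curves. Given the shifts, the data form an ordinary Gaussian sequence model whose mean is a perturbation of the template. A variance computation shows that the mean square of the whole perturbation is at most $1/\log^2 n$ times the oracle risk, so no concentration inequality is needed for the shifts. A single moment bound controls the Gaussian noise. The argument also covers the unpenalized estimator, and both estimators attain the usual deconvolution rate on Sobolev balls.
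\end{abstract}

\section{Introduction}

\subsection{Model and objectives}

We study the recovery of a real function $f$, of period $1$ and square integrable on $[0,1]$, from $n\geq 2$ curves
\begin{equation}\label{model}
dY_j(x)=f(x-\tau_j)\,dx+\epsilon\,dW_j(x),\qquad x\in[0,1],\quad j=1,\dots,n.
\end{equation}
The noise level $\epsilon>0$ is known and the $W_j$ are independent standard Brownian motions. The unobserved shifts $\tau_j$ are i.i.d.\ with a known density $g$, and are independent of the $W_j$.

Bigot, Gadat and Marteau \cite{BGM} proposed a spectral cut-off estimator whose bandwidth minimizes a penalized estimate of the risk. Their main result, Theorem 2.1, is a nonasymptotic oracle inequality with leading constant arbitrarily close to one. Our objective is a simpler proof of this theorem, under the same assumption. Apart from variance computations and Young's inequality, the proof uses only the classical bound on the moments of a sum of independent variables.

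\subsection{Fourier analysis and a conditional inverse problem}

For $k\in\mathbb Z$, put
$$
\theta_k=\int_0^1e^{-2i\pi kx}f(x)\,dx,\qquad
\gamma_k=\E e^{-2i\pi k\tau_1},\qquad
\tilde\gamma_k=\frac1n\sum_{j=1}^ne^{-2i\pi k\tau_j}.
$$
Averaging the Fourier coefficients of the curves gives
$$
\tilde c_k:=\frac1n\sum_{j=1}^n\int_0^1e^{-2i\pi kx}\,dY_j(x)
=\theta_k\tilde\gamma_k+\frac{\epsilon}{\sqrt n}\,\xi_k,
$$
where the $\xi_k$ are centered Gaussian variables, independent of the shifts, with $\E|\xi_k|^2=1$. Each of the families $(\xi_k)_{k\geq0}$ and $(\xi_k)_{k<0}$ consists of independent variables. We use no relation between the two families, so the results hold both in (\ref{model}), where $\xi_{-k}=\bar\xi_k$, and with i.i.d.\ $\xi_k$ as in \cite{BGM}.

Given the shifts, the ratios $\tilde c_k/\gamma_k$ are Gaussian with known variances and means $\theta_k\tilde\gamma_k/\gamma_k$. The idea of the proof is to analyze the procedure as an estimator of these conditional means, and to return to $\theta$ only in the last step.

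\subsection{Previous work on shifted curves and oracle inequalities}

Bigot and Gadat \cite{BG} identified (\ref{model}) as a deconvolution problem and studied its minimax rates. The only earlier proof of the oracle inequality that we know is that of \cite{BGM}. (We have consulted the arXiv version, and we use its numbering.) It expands the loss and the criterion around $\theta$, which produces nine random sums stopped at the selected bandwidth. These are bounded by means of three lemmas based on Bernstein's inequality, together with two inequalities imported from \cite{CG}.

For a deterministic operator, sharp oracle inequalities for unbiased risk estimation are due to Cavalier, Golubev, Picard and Tsybakov \cite{CGPT} and to Cavalier and Golubev \cite[Theorem 4]{CG}. The Gaussian part of our argument follows their scheme of comparing the criterion, the risk and the loss, but it does not use their results. We bound a high moment and sum over the models, a device which we take from Li \cite{Li} and Baraud \cite{Ba}. This gives a remainder with exponent $4\beta+2$, against $4\beta+1$ in \cite{CG}, which is enough for the theorem of \cite{BGM}.

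Two further ideas have precedents in problems with noisy eigenvalues. Rochet \cite{Ro} argues conditionally on the observed eigenvalues. Neumann \cite{Ne} and Johannes and Schwarz \cite{JS} bound the effect of the operator noise, up to constant factors, by a term that does not depend on the bandwidth. What we add is that in (\ref{model}) this term is a vanishing fraction of the oracle risk. One may therefore replace the template by its perturbation without losing the constant one. After this change, six of the nine sums disappear and the other three are covered by one lemma.

\subsection{Organization of the paper}

Section \ref{sec:estim} defines the estimators and states the results, and Section \ref{sec:rates} deduces rates on Sobolev balls. Section \ref{sec:proofs} contains the proofs, and the Appendix contains the Gaussian lemma. The main result, Theorem \ref{th:main}, rests only on Lemmas \ref{lem:shift} and \ref{lem:gauss}. The other statements are complements and play no role in its proof.

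\section{Estimation of the common shape}\label{sec:estim}

\subsection{Smoothness assumption for the density $g$}

\begin{ass}\label{ass}
There are $\beta\geq0$ and $C_{max}\geq C_{min}>0$ such that
$C_{min}|k|^{-\beta}\leq|\gamma_k|\leq C_{max}|k|^{-\beta}$ for every $k\neq0$.
\end{ass}

This assumption is in force throughout. Note that $\gamma_0=1$, and that $\beta>0$ by the Riemann--Lebesgue lemma. The letters $c$ and $C$ denote positive constants which depend only on $\beta,C_{min},C_{max}$ and may change from line to line. We write
$$
L=\log n,\qquad b=4\beta+2,\qquad
\sigma_k^2=\frac{\epsilon^2}{n|\gamma_k|^2},\qquad
w_k=\frac{L^2}{n|\gamma_k|^2},\qquad
V(N)=\sum_{|k|\leq N}\sigma_k^2 .
$$
Thus $\sigma_0^2=\epsilon^2/n$, and for every $m\geq0$,
\begin{equation}\label{growth}
\max_{|k|\leq m}\sigma_k^2\leq C\sigma_0^2(1+m)^{2\beta},\qquad
V(m)\geq c\,\sigma_0^2(1+m)^{2\beta+1}.
\end{equation}
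As in \cite{BGM}, the bandwidths range over $0\leq N\leq m_0$, where
$$
m_0=\inf\{k\geq0:\ |\gamma_k|^2\leq L^2/n\}-1 .
$$
This integer is finite for $n\geq2$, and its definition ensures that $w_k<1$ for $|k|\leq m_0$.

\subsection{Risk decomposition}

Let $z_k=\tilde\gamma_k/\gamma_k-1$ for $|k|\leq m_0$, and $z_k=0$ otherwise. The \emph{perturbed template} is the sequence $\mu=\theta+\eta$, where $\eta_k=\theta_kz_k$. It is a function of the shifts. For $|k|\leq m_0$ we have
$$
X_k:=\frac{\tilde c_k}{\gamma_k}=\mu_k+\zeta_k,\qquad
\zeta_k=\frac{\epsilon\,\xi_k}{\sqrt n\,\gamma_k},\qquad \E|\zeta_k|^2=\sigma_k^2 .
$$
Since $\tilde\gamma_k$ is an average of $n$ i.i.d.\ variables of modulus one,
\begin{equation}\label{varz}
\E z_k=0,\qquad \E|z_k|^2=\frac{1-|\gamma_k|^2}{n|\gamma_k|^2}\leq\frac{w_k}{L^2},\qquad |k|\leq m_0 .
\end{equation}
For $v\in\ell^2(\mathbb Z)$, define
$$
\tilde R(v,N)=\sum_{|k|>N}|v_k|^2+V(N),\qquad
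\bar R(v,N)=\tilde R(v,N)+\sum_{|k|\leq N}w_k|v_k|^2 .
$$
The projection estimator $(X_k\ind_{\{|k|\leq N\}})_k$ has quadratic risk
$$
R(\theta,N)=\tilde R(\theta,N)+\sum_{|k|\leq N}\E|\eta_k|^2 ,
$$
and the benchmark in the main theorem of \cite{BGM} is the penalized risk $\bar R(\theta,N)$. The next lemma contains all that this theorem requires about the shifts. Its first inequality bounds the perturbation at \emph{all} frequencies by the penalized risk of \emph{any} bandwidth.

\begin{lemma}\label{lem:shift}
For every nonrandom $N\leq m_0$,
$$
\E\|\mu-\theta\|^2\leq L^{-2}\bar R(\theta,N)
\qquad\text{and}\qquad
\E\bar R(\mu,N)\leq(1+L^{-2})\bar R(\theta,N).
$$
\end{lemma}

\subsection{Oracle inequalities for projection filters}

\subsubsection{The penalized criterion}

The estimator of \cite{BGM} is $\theta^\star_k=X_k\ind_{\{|k|\leq N^\star\}}$, where $N^\star$ minimizes over $N\leq m_0$ the criterion
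\begin{equation}\label{crit}
\bar U(Y,N)=-\sum_{|k|\leq N}\big(|X_k|^2-\sigma_k^2\big)+V(N)
+\sum_{|k|\leq N}w_k\big(|X_k|^2-\sigma_k^2\big).
\end{equation}
The last sum equals $\frac{L^2}{n}\sum_{|k|\leq N}|\gamma_k|^{-4}\{|\tilde c_k|^2-\epsilon^2/n\}$. It is misprinted in display (2.7) of \cite{BGM}, where the summand reads $|\gamma_k|^{-2}\{|\bar c_k|-\epsilon^2/n\}$ with $\bar c_k$ undefined. We take the form that matches $\bar R$ and is used in their proof, in displays (5.6) and (5.9). That proof also puts a factor $1-1/n$ before the first sum. Remark \ref{rem:weights} covers this variant, as well as the one with $|\gamma_k|^{-2}$ in place of $|\gamma_k|^{-4}$.

\subsubsection{Sharp estimator}

\begin{theo}\label{th:main}
Under Assumption \ref{ass}, for all $0<\delta\leq1/2$,
\begin{equation}\label{main1}
\E\|\theta^\star-\theta\|^2\leq(1+7\delta)\Big(1+\frac1{\log n}\Big)^3\inf_{N\leq m_0}\bar R(\theta,N)
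+\frac{C\epsilon^2}{n\,\delta^{4\beta+2}} .
\end{equation}
Consequently, for all $0<\gamma<1/4$,
\begin{equation}\label{main2}
\E\|\theta^\star-\theta\|^2\leq(1+h_1(\gamma))\inf_{N\leq m_0}\bar R(\theta,N)
+\frac{C_1\epsilon^2}{n}\frac1{\gamma^{4\beta+1}}+\frac{C_1}{n\gamma},
\end{equation}
where $h_1(\gamma)=7\sqrt\gamma+C/\log(1/\gamma)$ and $C_1=C(1+\|\theta\|^2)$.
\end{theo}

Inequality (\ref{main2}) is Theorem 2.1 of \cite{BGM}, which asks for $h_1(\gamma)\to0$ as $\gamma\to0$ and for $C_1$ independent of $\epsilon$ and $n$. Their constant also depends on $\|\theta\|$, through their Lemma 5.1. The constant in (\ref{main1}) does not depend on the template.

The computation in \cite{BGM} ends with a leading factor $1+O(\sqrt\gamma)$. However, in deriving (5.8) it replaces $\gamma^{-1}/\log^2n$ by $O(\gamma)$, which requires $\gamma$ to be at least of order $1/\log n$. In that range, and even for $\gamma\geq1/\log^2n$, inequality (\ref{main1}) with $\delta=\sqrt\gamma$ gives the same factor with a smaller remainder. Over the whole range of $\gamma$, the logarithm in $h_1$ cannot be replaced by a power.

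\begin{prop}\label{prop:log}
Suppose that (\ref{main2}) holds with one constant $C_1$ and one function $h_1\geq0$ for all $n\geq2$, all $\epsilon>0$, all small $\gamma$ and all templates with $\|\theta\|=1$. Then $h_1(\gamma)\geq c/\log^2(1/\gamma)$ for all small $\gamma$.
\end{prop}

\subsubsection{Rough estimator}

The second estimator of \cite{BGM} is $\tilde\theta_k=X_k\ind_{\{|k|\leq\tilde N\}}$, where $\tilde N$ minimizes over $N\leq m_0$ the criterion
$\tilde U(Y,N)=\sum_{|k|\leq N}(2\sigma_k^2-|X_k|^2)$. This is (\ref{crit}) without its last sum.

\begin{theo}\label{th:rough}
Under Assumption \ref{ass}, for all $0<\delta\leq1/2$,
\begin{equation}\label{rough1}
\E\|\tilde\theta-\theta\|^2\leq\Big(1+C\delta+\frac{C}{\log^{2/5}n}\Big)\inf_{N\leq m_0}R(\theta,N)
+\frac{C\epsilon^2}{n\,\delta^{4\beta+2}} .
\end{equation}
Moreover, for all $0<\gamma<1/4$,
\begin{equation}\label{rough2}
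\E\|\tilde\theta-\theta\|^2\leq(1+h_2(\gamma))\inf_{N\leq m_0}R(\theta,N)
+\frac{C_2\epsilon^2}{n}\frac1{\gamma^{4\beta+1}}+\frac{C_2}{n},
\end{equation}
where $h_2(\gamma)=C\sqrt\gamma+C/\log^{2/5}(1/\gamma)$ and $C_2=C(1+\|\theta\|^2)$.
\end{theo}

This implies Theorem 2.2 of \cite{BGM}, whose right-hand side contains the additional term $C_2\epsilon^2n^{-1}(\|\theta\|^2\gamma^{-2}\log^2n)^{2\beta}$.

\section{Rates of convergence for Sobolev balls}\label{sec:rates}

Fix $\epsilon,s,A>0$, and let $H_s(A)$ be the set of templates with $\sum_k(1+|k|^{2s})|\theta_k|^2\leq A$. Since $m_0\asymp(n/L^2)^{1/(2\beta)}$, the bandwidth $N=\lfloor n^{1/(2s+2\beta+1)}\rfloor$ is at most $m_0$ for large $n$. For such $n$ and $f\in H_s(A)$,
$$
R(\theta,N)\leq\bar R(\theta,N)\leq AN^{-2s}+\frac{C\epsilon^2N^{2\beta+1}}{n}+\frac{CAL^2N^{2\beta}}{n}.
$$
The last term is negligible because $L^2=o(N)$. Hence (\ref{main1}) and (\ref{rough1}) with $\delta=1/2$ give the following bound.

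\begin{coro}
The maximal risks of $\theta^\star$ and $\tilde\theta$ over $H_s(A)$ are $O\big(n^{-2s/(2s+2\beta+1)}\big)$ as $n\to\infty$.
\end{coro}

In particular, the factor $\log^2n$ in the rate given for $\theta^\star$ in \cite[Section 3]{BGM} is not needed.

\section{Proofs}\label{sec:proofs}

\noindent\textbf{Proof of Lemma \ref{lem:shift}.}
We use (\ref{varz}), and then $w_k<1$ for $N<|k|\leq m_0$:
$$
L^2\,\E\|\eta\|^2\leq\sum_{|k|\leq m_0}w_k|\theta_k|^2
\leq\sum_{|k|\leq N}w_k|\theta_k|^2+\sum_{|k|>N}|\theta_k|^2\leq\bar R(\theta,N).
$$
Since $\E|\mu_k|^2=|\theta_k|^2+\E|\eta_k|^2$, we also have $\E\bar R(\mu,N)\leq\bar R(\theta,N)+\E\|\eta\|^2$.
\fin

\noindent\textbf{Proof of Theorem \ref{th:main}.}
Fix $N\leq m_0$. We first compare $N^\star$ with $N$ for the perturbed template $\mu$. We then bound $\|\theta^\star-\mu\|^2$, and finally return to $\theta$. The first two steps apply Lemma \ref{lem:gauss} of the Appendix, which supplies random variables $\Xi,\Xi'\geq0$ of mean at most $C\sigma_0^2$.

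\smallskip
\emph{Step 1: the selected bandwidth.} By (\ref{crit}), for every $M\leq m_0$,
$$
\bar U(Y,M)=\bar R(\mu,M)-\|\mu\|^2-S_M,\qquad
S_M=\sum_{|k|\leq M}(1-w_k)\big(|\mu_k+\zeta_k|^2-|\mu_k|^2-\sigma_k^2\big).
$$
The minimality of $N^\star$ therefore gives $\bar R(\mu,N^\star)\leq\bar R(\mu,N)+S_{N^\star}-S_N$. Apply Lemma \ref{lem:gauss} with $v_k=\mu_k$ and $a_k=1-w_k$. It shows that, for all $M\leq m_0$,
$$
|S_M-S_N|\leq\delta\Big(V(M\vee N)+\sum_{|k|>M\wedge N}|\mu_k|^2\Big)+\delta^{-b}\Xi
\leq\delta\big(\bar R(\mu,M)+\bar R(\mu,N)\big)+\delta^{-b}\Xi .
$$
Taking $M=N^\star$, we obtain
\begin{equation}\label{select}
(1-\delta)\bar R(\mu,N^\star)\leq(1+\delta)\bar R(\mu,N)+\delta^{-b}\Xi .
\end{equation}

\emph{Step 2: the loss for $\mu$.} Lemma \ref{lem:gauss} with $v_k=0$, $a_k=1$ and reference index $-1$ gives $\sum_{|k|\leq M}|\zeta_k|^2\leq(1+\delta)V(M)+\delta^{-b}\Xi'$ for all $M\leq m_0$. Thus
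\begin{equation}\label{loss}
\|\theta^\star-\mu\|^2=\sum_{|k|>N^\star}|\mu_k|^2+\sum_{|k|\leq N^\star}|\zeta_k|^2
\leq(1+\delta)\bar R(\mu,N^\star)+\delta^{-b}\Xi' .
\end{equation}
For $\delta\leq1/2$ we have $(1+\delta)^2/(1-\delta)\leq1+7\delta$. Hence (\ref{select}), (\ref{loss}) and Lemma \ref{lem:shift} yield
$$
\E\|\theta^\star-\mu\|^2\leq(1+7\delta)(1+L^{-2})\bar R(\theta,N)+C\sigma_0^2\delta^{-b}.
$$

\emph{Step 3: return to $\theta$.} By Young's inequality, Lemma \ref{lem:shift} and $L\geq\log2$,
\begin{align*}
\E\|\theta^\star-\theta\|^2
&\leq(1+L^{-1})\big(\E\|\theta^\star-\mu\|^2+L\,\E\|\mu-\theta\|^2\big)\\
&\leq(1+7\delta)(1+L^{-1})(1+L^{-1}+L^{-2})\bar R(\theta,N)+C\sigma_0^2\delta^{-b}.
\end{align*}
This proves (\ref{main1}).

To deduce (\ref{main2}), take $\delta=\sqrt\gamma$. Then $\delta^{-b}=\gamma^{-2\beta-1}\leq\gamma^{-4\beta-1}$, and the leading factor in (\ref{main1}) is at most $1+7\sqrt\gamma+C/L$. If $n\gamma\geq1$, then $C/L\leq C/\log(1/\gamma)$ and we are done. If $n\gamma<1$, the contribution of $C/L$ is absorbed by the last two terms of (\ref{main2}), because
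$$
\inf_{N\leq m_0}\bar R(\theta,N)\leq\bar R(\theta,0)\leq\|\theta\|^2+\frac{\epsilon^2}{n}
\leq\frac{\|\theta\|^2}{n\gamma}+\frac{\epsilon^2}{n}.
$$
\fin

\begin{rmq}\label{rem:weights}\rm
Steps 1 and 2 use only $0\leq w_k\leq2$ to reach (\ref{select}) and (\ref{loss}). These two inequalities thus remain true if $w_k$ is replaced, in both $\bar U$ and $\bar R$, by any nonrandom $\omega_k\in[0,w_k+1/n]$. The modified risk is at most $(1+L^{-2})\bar R$, since $1/n\leq w_k/L^2$. So Theorem \ref{th:main} holds for all these criteria, with the original benchmark $\bar R$ and with exponent $5$ in place of $3$ in (\ref{main1}). The variants mentioned after (\ref{crit}) correspond to $\omega_k=w_k+1/n$ and $\omega_k=L^2/n$.
\end{rmq}

\noindent\textbf{Proof of Theorem \ref{th:rough}.}
The scheme is the same, but the return to $\theta$ now uses a fourth moment. Fix $N\leq m_0$. Inequality (\ref{select}) with zero weights, and Lemma \ref{lem:gauss} with $v_k=\eta_k$, $a_k=1$ and reference index $-1$, give respectively
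\begin{align}
(1-\delta)\E\tilde R(\mu,\tilde N)&\leq(1+\delta)\E\tilde R(\mu,N)+C\sigma_0^2\delta^{-b},\label{r1}\\
\E\|\tilde\theta-\theta\|^2&\leq(1+\delta)\E\big[\tilde R(\theta,\tilde N)+\|\eta\|^2\big]+C\sigma_0^2\delta^{-b}.\label{r2}
\end{align}
The variables $u_j=e^{-2i\pi k\tau_j}-\gamma_k$ are i.i.d.\ and centered, with $|u_j|\leq2$ and $\E|u_j|^2\leq1$. Hence
$$
\E\Big|\sum_{j=1}^nu_j\Big|^4\leq n\E|u_1|^4+3n^2(\E|u_1|^2)^2\leq7n^2\E|u_1|^2,
$$
and so $\E|z_k|^4\leq7L^{-2}\E|z_k|^2$. Put $\rho=L^{-2/5}$. Distinguishing whether or not $|z_k|\leq\rho/(1+\rho)$, we get
$$
|\theta_k|^2\leq(1+\rho)^2|\mu_k|^2+(1+1/\rho)^4|\theta_k|^2|z_k|^4 .
$$
We sum over $|k|>\tilde N$, and extend the sum of the last terms to all $k$. As $\rho$ is bounded and $\rho^{-4}L^{-2}=\rho$, this gives
\begin{equation}\label{r3}
\E\tilde R(\theta,\tilde N)\leq(1+\rho)^2\,\E\tilde R(\mu,\tilde N)+C\rho\,\E\|\eta\|^2 .
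\end{equation}
Finally, by (\ref{varz}),
$$
\E\tilde R(\mu,N)+\E\|\eta\|^2=R(\theta,N)+2\sum_{|k|>N}\E|\eta_k|^2\leq(1+2L^{-2})R(\theta,N).
$$
Together with (\ref{r1})--(\ref{r3}), this proves (\ref{rough1}).

For (\ref{rough2}), let $\delta=\sqrt\gamma$. If $n\geq\gamma^{-\beta}$, then $L\geq\beta\log(1/\gamma)$ and (\ref{rough1}) suffices. Suppose that $n<\gamma^{-\beta}$. From $\tilde U(Y,\tilde N)\leq\tilde U(Y,m_0)$ we get $\sum_{\tilde N<|k|\leq m_0}|X_k|^2\leq2V(m_0)$. This sum is the squared distance from $\tilde\theta$ to the projection estimator with bandwidth $m_0$, so
$$
\E\|\tilde\theta-\theta\|^2\leq(1+\delta)R(\theta,m_0)+2(1+1/\delta)V(m_0).
$$
By (\ref{varz}), $R(\theta,m_0)\leq R(\theta,N)+V(m_0)+(L^{-2}-1)_+\|\theta\|^2$. The last term vanishes unless $n=2$, so it is at most $3\|\theta\|^2/n$. Also, $w_{m_0}<1$ implies $(1+m_0)^{2\beta}\leq Cn\leq C\gamma^{-\beta}$. By (\ref{growth}), $V(m_0)/\delta\leq C\sigma_0^2\gamma^{-\beta-1}$, and (\ref{rough2}) follows.
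\fin

\noindent\textbf{Proof of Proposition \ref{prop:log}.}
We build a template for which the shifts often hide the best bandwidth. Let $n$ be large, let $t_k=1/(\sqrt n|\gamma_k|)$, and let $K$ be the largest integer such that $t_k\leq L^{-2}/100$ for all $0\leq k\leq K$. Write $t=t_K$. Since $w_k=L^2t_k^2$, we have $K\leq m_0$ and $w_K\leq t/100$. By Assumption \ref{ass}, $t\asymp L^{-2}$ and $K\asymp(n/L^4)^{1/(2\beta)}$.

Take $f(x)=\sqrt2\cos(2\pi Kx)$, and choose $\epsilon$ so that $V(K)=1-t-w_K$. Then
$$
\bar R(\theta,K)=1-t,\qquad \sigma_0^2\leq|\gamma_K|^2\leq CL^4/n,\qquad
\max_{|k|\leq K}\sigma_k^2\leq C/K .
$$
The variable $\Rea(z_K)/t$ is $n^{-1/2}$ times a sum of $n$ centered i.i.d.\ variables bounded by $2$. Their variance is $\frac12+O(|\gamma_{2K}|+|\gamma_K|^2)$, so $\Rea(z_K)/t$ converges in law to $\mathcal N(0,\frac12)$ by Lindeberg's theorem. Moreover $\E|z_K|^2/t\leq t\to0$ and $\|\mu\|^2=|1+z_K|^2$. With $\Phi$ the standard normal distribution function, it follows that
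$$
\PP(\|\mu\|^2\leq1-2t)\longrightarrow\Phi(-\sqrt2)>0.07 .
$$

If $\|\mu\|^2\leq1-2t$ and $N^\star\geq K$, then $\bar R(\mu,0)\leq1-2t+\sigma_0^2$ and $\bar R(\mu,N^\star)\geq1-1.01\,t$. Inequality (\ref{select}) with $N=0$ and $\delta=t/4$ then forces $\Xi\geq(t/4)^{b+1}$. By Markov's inequality, this has probability at most $C\sigma_0^2t^{-b-1}\to0$. Hence $\PP(N^\star<K)\geq0.07$ for large $n$.

The loss is at least $1$ when $N^\star<K$, and at least $Q=\sum_{|k|<K}|\zeta_k|^2$ otherwise. We have $\E|Q-V(K)|\leq2\sigma_K^2+\sqrt{\operatorname{Var}Q}\leq CK^{-1/2}=o(t)$. Therefore
$$
\E\|\theta^\star-\theta\|^2\geq V(K)+0.07\,(1-V(K))-o(t)\geq\bar R(\theta,K)+t/20 .
$$
Given a small $\gamma$, take $n=\lceil\gamma^{-8\beta-2}\rceil$. The last two terms of (\ref{main2}) are then $O(L^4/\sqrt n)=o(t)$. Thus $h_1(\gamma)\geq t/40\geq c/\log^2(1/\gamma)$.
\fin

\section*{Appendix}

We write $\|Z\|_p=(\E|Z|^p)^{1/p}$. For $p\geq2$ and finitely many independent centered real random variables $Z_k$ in $L^p$,
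\begin{equation}\label{MZ}
\Big\|\sum_kZ_k\Big\|_p^2\leq B_p\Big\|\sum_kZ_k^2\Big\|_{p/2}\leq B_p\sum_k\|Z_k\|_p^2,
\end{equation}
where $B_p$ depends only on $p$. The first inequality is that of Marcinkiewicz and Zygmund \cite[Section 10.3]{CT}, and the second is the triangle inequality.

\begin{lemma}\label{lem:gauss}
For $|k|\leq m_0$, let $v_k\in\mathbb C$ be a function of the shifts and let $a_k\in[-1,1]$ be nonrandom. Fix a reference index $N\in\{-1,0,\dots,m_0\}$, and put
$$
S_M=\sum_{|k|\leq M}a_k\big(|v_k+\zeta_k|^2-|v_k|^2-\sigma_k^2\big),\qquad
D_M=V(M\vee N)+\sum_{M\wedge N<|k|\leq M\vee N}|v_k|^2,
$$
so that $S_{-1}=0$. There is a random variable $\Xi\geq0$ with $\E\,\Xi\leq C\sigma_0^2$ such that, for all $0\leq M\leq m_0$ and $\delta>0$,
$$
|S_M-S_N|\leq\delta D_M+\delta^{-b}\,\Xi,\qquad b=4\beta+2 .
$$
\end{lemma}

\noindent PROOF. Take
$$
\Xi=\max_{0\leq M\leq m_0}\frac{|S_M-S_N|^{b+1}}{D_M^{\,b}} .
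$$
If $|S_M-S_N|>\delta D_M$, then $\Xi\geq\delta^b|S_M-S_N|$. So the inequality holds, and it remains to bound $\E\,\Xi$. We condition on the shifts, which makes the $v_k$ nonrandom. After dividing $v_k$ and $\zeta_k$ by $\sigma_0$, we may assume that $\sigma_0=1$. Then (\ref{growth}) gives
$$
D_M\geq c\,(1+M)^{b/2},\qquad \max_{|k|\leq M\vee N}\sigma_k^2\leq CD_M^{1-2/b}.
$$
Let $p=4(b+1)$. The $k$th term of $S_M$ is $a_k\big(2\Rea(\bar v_k\zeta_k)+|\zeta_k|^2-\sigma_k^2\big)$. It is centered, and its $L^p$ norm is at most $C\sigma_k(|v_k|+\sigma_k)$ because $\zeta_k$ is Gaussian. Applying (\ref{MZ}) separately to $k\geq0$ and $k<0$, we get
$$
\|S_M-S_N\|_p^2\leq C\sum_{M\wedge N<|k|\leq M\vee N}\sigma_k^2\big(|v_k|^2+\sigma_k^2\big)\leq CD_M^{2-2/b}.
$$
Since $p(1-1/b)=4b-4/b$, we conclude that
$$
(\E\,\Xi)^4\leq\E\,\Xi^4\leq\sum_{M=0}^{m_0}\frac{\E|S_M-S_N|^p}{D_M^{4b}}
\leq C\sum_{M=0}^{m_0}D_M^{-4/b}\leq C\sum_{M\geq0}\frac1{(1+M)^2}\leq C .
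$$
\fin

\end{document}
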